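# When is omniscience necessary for secret key agreement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee and Kashyap proved that Type S uniform hypergraph PIN models need the full omniscience rate $R_{\rm CO}$ to reach secret key capacity, and asked which other sources do. Later work answered this for hypergraphical sources. We answer it for all Type S sources, all three-terminal sources and all finite linear sources. We also show that linear discussion is not optimal for finite linear sources, contrary to a conjecture of Chan, and that deciding whether the communication complexity of a binary linear source equals a given integer is impossible.

## 1. Setting and results

Let $V=\{1,\dots,m\}$ with $m\ge2$, and let $X=(X_i)_{i\in V}$ have finite alphabets and law $P$. We write $P_A$ for the marginal on $A\subseteq V$, and use the same symbols for i.i.d. extensions.

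Terminal $i$ observes $X_i^n$. A protocol is a finite sequence $F=(F_1,F_2,\dots)$ of finite-valued public messages. Terminal $s(t)$ computes $F_t$ from its observation, its private randomness and $F^{t-1}$. A secret key is a variable $K$ with $2^{O(n)}$ values that every terminal recovers with probability tending to 1, and that satisfies $I(K;F)\to0$.

For a partition $\mathcal P$ of the terminals into at least two blocks, put
$$\tau_{\mathcal P}(Y|G)=\sum_{A\in\mathcal P}H(Y_A|G)-H(Y|G),\qquad \mathbf I(Y|G)=\min_{\mathcal P}\frac{\tau_{\mathcal P}(Y|G)}{|\mathcal P|-1}.$$
We omit $G$ when it is constant. By [2, 3], the secret key capacity is $\gamma:=\mathbf I(X)$, and the omniscience rate is
$$R_{\rm CO}=H(X)-\gamma=\min\{R(V):R(B)\ge H(X_B|X_{V\setminus B})\text{ for all }\emptyset\ne B\subsetneq V\},\tag{1}$$
where $R(B)=\sum_{i\in B}R_i$.

The *communication complexity* $R_{\rm SK}\le R_{\rm CO}$ is the infimum of the discussion rates of capacity-achieving protocols. The source is *maximal* if $R_{\rm SK}=R_{\rm CO}$. Our general converses allow private randomness and our protocols use none, so the results hold under either convention.

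Call a partition *optimal* if it attains $\mathbf I(X)$. There is an optimal partition $\mathcal P^*$ that refines all the others, and it can be computed in polynomial time [3]. We call its blocks *cells*. A set is *tight* if it is $V$ or a block of an optimal partition. The source is *Type S* if all its cells are singletons.

### Previously known results

- Mukherjee and Kashyap [1] proved that Type S uniform hypergraph PIN models are maximal. They showed that some other Type S sources are not, and asked for a characterization of maximal sources.
- Chan, Mukherjee, Kashyap and Zhou [4] proved that a source is maximal if the Wyner common information of its cells equals $H(X)$. They proved this condition necessary for hypergraphical sources. Since $X_{V\setminus C}$ makes the cells conditionally independent, their condition requires
$$H(X_C|X_{V\setminus C})=0\quad\text{for every cell }C.\tag{2}$$
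- Chan [7] computed $R_{\rm SK}$ for all hypergraphical sources by a polynomial-time linear program, attained by linear discussion. This proved a conjecture of [5] and extended the graph case [6]. He left open the conjecture that compressed secret key agreement [8], and with it linear discussion, is optimal for all finite linear sources.

### New results

**Theorem 1.** Every source satisfies
$$R_{\rm SK}\le R_{\rm CO}-\max_i H(X_i|X_{V\setminus i}).$$

A *pair* consists of distinct $x,x'$ in the support of $X^k$, for some $k\ge1$, whose difference set $D=\{i:x_i\ne x_i'\}$ lies in a single cell $C$. For $S\subseteq D$, let $x^S$ equal $x'$ on the terminals in $S$ and $x$ elsewhere. The pair is *coherent* if
$$P_A(x^S)P_A(x^{D\setminus S})<P_A(x)P_A(x')\quad\text{for all tight }A\supseteq C\text{ and all }\emptyset\ne S\subsetneq D.$$
It is *shielded* if
$$P_C(x^S)P_C(x^{D\setminus S})<\Big(\sum_y\sqrt{P(x_C,y)P(x'_C,y)}\Big)^2\quad\text{for all }\emptyset\ne S\subsetneq D,$$
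where $y$ ranges over the values of $X^k_{V\setminus C}$. Both conditions hold vacuously when $|D|=1$.

**Theorem 2.** Let $X$ be any source.

(a) If there is no coherent pair, then $X$ is maximal.

(b) If there is a shielded pair, then $X$ is not maximal.

Condition (2) says that there are no pairs at all. So part (a) contains the sufficient conditions of [1] and [4] stated above. It is strictly stronger, as Section 6 shows.

A *finite linear source* is uniform on a subspace $\mathcal C\subseteq\prod_i\mathbb F_q^{d_i}$. For $D$ inside a cell $C$, let $N_D$ be the set of vectors of $\mathcal C$ that vanish outside $D$. A nonempty $S\subsetneq D$ *splits* $D$ if, for every $v\in N_D$, the vector $(v_S,0_{C\setminus S})$ lies in the projection of $\mathcal C$ onto $C$.

**Theorem 3 (complete characterizations).**

(a) A Type S source is maximal if and only if each $X_i$ is a function of $X_{V\setminus i}$.

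(b) A three-terminal source is maximal if and only if it is Type S and each $X_i$ is a function of the other two.

(c) Suppose each cell $C$ is a singleton, or has $X_C$ uniform on its support, or has $H(X|X_C)=0$. Then $X$ is maximal if and only if there is no coherent pair.

(d) A finite linear source is maximal if and only if every subset $D$ of a cell with $N_D\neq0$ can be split. In characteristic 2 this can be tested in polynomial time.

**Theorem 4.** Let $a,b,c,d$ be independent and uniform on $\mathbb F_3$, and let
$$X=(a,\ b,\ a+b,\ c,\ d,\ a-b+c+d).$$
Measured in trits, $R_{\rm SK}<R_{\rm CO}=11/3$. Linear protocols of any block length need rate $11/3$ to achieve capacity. So do the compressed schemes of [7, Section III].

**Theorem 5.** For every index coding instance with $k$ receivers and broadcast rate $\beta$, there is an explicit binary linear source with $2k+2$ terminals, capacity 1, and $R_{\rm SK}=k+\beta$. Consequently, no algorithm decides whether $R_{\rm SK}$ of a given binary linear source equals a given integer.

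## 2. Preliminaries

Besides Slepian–Wolf coding and Fano's inequality, we use three standard tools.

- **Privacy amplification** (see [2]). If all terminals recover an i.i.d. sequence $Y^N$ using a transcript with at most $2^{NR}$ values, then every key rate below $H(Y)-R$ is achievable.
- **Independence of random bins** [13, Theorem 1]. Bin each $W_j^N$ independently at rate $R_j$, where $R(B)<H(W_B|Z)$ for all nonempty $B$. Then the bin indices become uniform and independent of $Z^N$, in expected total variation, as $N\to\infty$.
- **Strong functional representation** [14]. For any $(W,\Lambda)$ there is an $\omega$ independent of $W$ such that $\Lambda$ is a function of $(W,\omega)$ and $H(\Lambda|\omega)\le I(W;\Lambda)+\log(I(W;\Lambda)+1)+4$.

We also need two elementary properties of cells.

**Lemma 6.** Let $C$ be a cell. If $|C|\ge2$, then $\mathbf I(X_C)>\gamma$. If $A$ is tight and disjoint from $C$, then $I(X_A;X_C)\le\gamma$.

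*Proof.* Put $\varphi(B)=H(X_B)-\gamma$. Every partition satisfies $\sum_{B\in\mathcal P}\varphi(B)\ge\varphi(V)$, with equality exactly for the optimal partitions and $\{V\}$.

Subdividing $C$ in $\mathcal P^*$ by a nontrivial partition $\mathcal Q$ gives a non-optimal partition. So $\sum_{B\in\mathcal Q}\varphi(B)>\varphi(C)$, which is the first claim.

Merging cells shows that $\varphi(U)\ge\sum_{\text{cells }B\subseteq U}\varphi(B)$ for every nonempty union of cells $U$. Summing over the blocks of an optimal partition shows that equality holds when $U$ is tight. Hence $\varphi(A\cup C)\ge\varphi(A)+\varphi(C)$, which is the second claim. ∎

## 3. Letting one terminal speak last

Theorem 1 is the case $n=1$, $Y=X$, $G$ constant of the following lemma.

**Lemma 7.** Let $G$ be the transcript of a deterministic protocol on $X^n$, and let $Y_j$ be a function of $(X_j^n,G)$ for each $j$. For any $i$, key rate $\mathbf I(Y|G)/n$ is achievable with discussion rate
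$$\frac1n\big[H(G,Y_{V\setminus i})-\mathbf I(Y|G)\big].$$

*Proof.* Take $N$ independent copies of $X^n$ and measure rates per copy. Send $G^N$ by compressing each message given the earlier ones. This costs $H(G)+\varepsilon$.

Put $Z_j=(Y_j,G)$, and let $(R_j)$ be optimal in (1) for the source $Z$. Then $R(V)=H(Y|G)-\mathbf I(Y|G)$. Let $\theta=H(Z_i|Z_{V\setminus i})\le R_i$.

Each $j\ne i$ sends a random bin index of $Z_j^N$ at rate $R_j+\varepsilon$. By Slepian–Wolf, terminal $i$ decodes $Z^N_{V\setminus i}$. It then sends an independent random bin index **of $Z^N_{V\setminus i}$** at rate $R_i-\theta+\varepsilon$.

A terminal $j\ne i$ searches for a typical value of $Z^N_{V\setminus i}$ consistent with $Z_j^N$ and all the bin indices. Consider the false candidates that are wrong exactly on a nonempty set $B\subseteq V\setminus\{i,j\}$. There are at most $2^{N(H(Z_B|Z_{V\setminus(B\cup i)})+\varepsilon)}$ of them. Each matches the bin indices of the true value with probability at most $2^{-N(R(B)+R_i-\theta+2\varepsilon)}$. Since $B\cup i\ne V$,
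$$R(B)+R_i\ge H(Z_{B\cup i}|Z_{V\setminus(B\cup i)})=H(Z_B|Z_{V\setminus(B\cup i)})+\theta.$$
So, for some fixed choice of binnings, every terminal recovers $Z^N_{V\setminus i}$ with probability tending to 1.

Up to $O(\varepsilon)$, the total rate is
$$H(G)+R(V)-\theta=H(Z_{V\setminus i})-\mathbf I(Y|G).$$
Privacy amplification completes the proof. ∎

## 4. The converse: Theorem 2(a)

Write $\mathbf X=X^n$ and take a capacity-achieving sequence of protocols.

By induction on $t$, the private random variables are independent given $(\mathbf X,F^t)$, and the conditional law of the $i$th depends only on $(\mathbf X_i,F^t)$. Hence $F_t$ depends on $(\mathbf X,F^{t-1})$ only through $(\mathbf X_{s(t)},F^{t-1})$. Also, the key estimates $K_i$ and $K_j$ of distinct terminals are independent given $(\mathbf X_i,F)$. Replacing $K$ by $K_1$ and using Fano's inequality, we get
$$H(K|\mathbf X_i,F)=o(n)\ \text{ for all }i,\qquad H(K|F)\ge n\gamma-o(n).\tag{3}$$

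Put $L=(F,K)$ and
$$\ell_A=\sum_{t:\,s(t)\notin A}I(\mathbf X_A;F_t|F^{t-1}).$$
The next lemma is the usual decomposition (compare [9, 4]), with the terms $\ell_A$ retained.

**Lemma 8.** Under (3), every tight $A$ satisfies $\ell_A=o(n)$ and $I(\mathbf X_A;\mathbf X_{V\setminus A}|L)=o(n)$. Moreover,
$$H(F)\ge I(\mathbf X;L)-n\gamma-o(n).\tag{4}$$

*Proof.* If $s(t)\in A$, then $I(\mathbf X_A;F_t|F^{t-1})=I(\mathbf X;F_t|F^{t-1})$. So for an optimal $\mathcal P$,
$$\begin{aligned}(|\mathcal P|-1)n\gamma-\tau_{\mathcal P}(\mathbf X|L)&=\sum_{A\in\mathcal P}I(\mathbf X_A;L)-I(\mathbf X;L)\\&\ge\sum_{A\in\mathcal P}\ell_A+(|\mathcal P|-1)H(K|F)-o(n).\end{aligned}$$
By (3), the nonnegative quantities $\ell_A$ and $\tau_{\mathcal P}(\mathbf X|L)$ are $o(n)$, and $H(K|F)\le n\gamma+o(n)$.

Now use $I(\mathbf X_A;\mathbf X_{V\setminus A}|L)\le\tau_{\mathcal P}(\mathbf X|L)$ and $I(\mathbf X;L)\le H(F)+H(K|F)$. The case $A=V$ is trivial. ∎

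Define $h(D)=H(\mathbf X_D|\mathbf X_{V\setminus D},L)$. Lemma 8 gives $H(\mathbf X|L)\le\sum_{C\in\mathcal P^*}h(C)+o(n)$, and hence
$$H(F)\ge nR_{\rm CO}-\sum_{C\in\mathcal P^*}h(C)-o(n).\tag{5}$$

Assume there is no coherent pair. By (5), it suffices to prove that $h(D)=o(n)$ for every nonempty subset $D$ of a cell $C$. We use induction on $|D|$.

If $D=\{i\}$, the absence of coherent pairs means that $X_i$ is a function of $X_{V\setminus i}$. So $h(D)=0$. Now let $|D|\ge2$.

**Step 1: a single-letter certificate.** Let $\Omega$ be the set of single-letter $(x,x')\in(\operatorname{supp}P)^2$ that agree outside $D$, allowing $x=x'$. For $\alpha=(A,S)$, with $A\supseteq C$ tight and $\emptyset\neq S\subsetneq D$, put
$$w_\alpha(x,x')=\log\frac{P_A(x)P_A(x')}{P_A(x^S)P_A(x^{D\setminus S})}\in(-\infty,\infty].$$
For sequences, the same expression is the sum of its values on the letters. Let $J$ be the set of $\alpha$ for which $w_\alpha$ is finite on $\Omega$. We claim that there is a probability vector $\lambda$ on $J$ with
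$$\sum_{\alpha\in J}\lambda_\alpha w_\alpha\le0\quad\text{on }\Omega.\tag{6}$$

Suppose not. By the minimax theorem and rational approximation, some finite list of elements of $\Omega$ has positive total $w_\alpha$ for every $\alpha\in J$. If $J$ is empty, take the empty list. Repeat the list many times. Then, for each $\alpha\notin J$, append one element with $w_\alpha=\infty$.

The concatenation has $w_\alpha>0$ for every $\alpha$. Its difference set is all of $D$, because $x_i=x'_i$ would give $w_{(A,\{i\})}=0$. So it is a coherent pair, a contradiction.

**Step 2: the posterior is almost a product reweighting of $P_A$.** Fix $\alpha=(A,S)\in J$ and a terminal $i\in C$. Using the true conditional laws $p$, define a distribution on values of $(\mathbf X_A,F,K)$ by
$$\mu(x_A,f,\kappa)=P_A(x_A)\,p(\kappa|x_i,f)\prod_{t:\,s(t)\in A}p(f_t|x_{s(t)},f^{t-1})\prod_{t:\,s(t)\notin A}p(f_t|f^{t-1}).$$
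The relative entropy of the true law with respect to $\mu$ is
$$\ell_A+I(K;\mathbf X_A|\mathbf X_i,F)=o(n).$$

Let $Z=(\mathbf X_{V\setminus D},L)$. Let $q(\cdot|Z)$ be the conditional law, under $\mu$, of $\mathbf X_D$ given $(\mathbf X_{A\setminus D},L)$. The chain rule for relative entropy, followed by Lemma 8, gives
$$-\mathbb E\log q(\mathbf X_D|Z)\le H(\mathbf X_D|\mathbf X_{A\setminus D},L)+o(n)\le h(D)+o(n).\tag{7}$$

**Step 3: cut and paste.** This step uses the rectangle property of protocols, familiar from communication complexity. Let $\mathbf X'$ be a conditionally independent copy of $\mathbf X$ given $Z$.

For fixed $(f,\kappa)$, the ratio $\mu/P_A$ is a product of factors, each depending on one terminal's observation. These factors are almost surely positive at $\mathbf X$ and $\mathbf X'$, and they cancel in a cross-ratio. Therefore
$$w_\alpha(\mathbf X,\mathbf X')=\log\frac{q(\mathbf X_D|Z)\,q(\mathbf X'_D|Z)}{q(\mathbf X^S_D|Z)\,q(\mathbf X^{D\setminus S}_D|Z)}.$$

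Given $Z$, each hybrid in the denominator has as its law the product of the conditional laws of $\mathbf X_S$ and $\mathbf X_{D\setminus S}$. Cross-entropy is at least entropy, so
$$-\mathbb E\log q(\mathbf X^S_D|Z)\ge H(\mathbf X_S|Z)+H(\mathbf X_{D\setminus S}|Z)=2h(D)-h(S)-h(D\setminus S).$$
The same holds for the other hybrid. With (7) and the induction hypothesis, this gives
$$\mathbb E\,w_\alpha(\mathbf X,\mathbf X')\ge2\big[h(D)-h(S)-h(D\setminus S)\big]-o(n)=2h(D)-o(n).$$

Every letter of $(\mathbf X,\mathbf X')$ lies in $\Omega$. Averaging with weights $\lambda_\alpha$ and applying (6) gives $h(D)=o(n)$. ∎

## 5. The protocol: Theorem 2(b)

Let $(x,x')$ be a shielded pair with difference set $D\subseteq C$, and fix $i\in D$. If $|D|=1$, then $H(X_i|X_{V\setminus i})>0$ and Theorem 1 applies. So assume $|D|\ge2$.

**Step 1: amplify the pair.** This step adapts advantage distillation [10], in the swapped-block form of [11]. Put
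$$a=\max_{\emptyset\ne S\subsetneq D}P_C(x^S)P_C(x^{D\setminus S}),\qquad b=\Big(\sum_y\sqrt{P(x_C,y)P(x'_C,y)}\Big)^2,$$
so that $a<b\le1$. Let $u$ be the concatenation $x_Cx'_C$ repeated $r$ times, and let $u'$ be $x'_Cx_C$ repeated $r$ times. From now on, $k$ denotes their length.

For $j\in C$, let $U_j$ be the indicator of $X_j^k\in\{u_j,u_j'\}$. Set $T_j=*$ if all these indicators equal 1, and $T_j=X_j^k$ otherwise. Then $T=(T_j)_{j\in C}$ determines $U_C$. We claim that for large $r$,
$$g:=H(X_C^k|T,X^k_{V\setminus C})-\sum_{j\in C\setminus i}H(X_j^k|X_i^k,T)>0.\tag{8}$$

The pair $(X_i^k,T)$ determines $X_C^k$ once we are told which proper hybrid $u^S$ occurred, if any. Each proper hybrid has probability at most $a^r$. So the sum in (8) is $O(ra^r)$.

For the first term, condition further on whether $X^k_C\in\{u,u'\}$. Binary entropy satisfies $h_2(t)\ge2\min(t,1-t)$, so the first term is at least
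$$2\sum_y\min\{P(u,y),P(u',y)\}.$$
Put $p(y_1,y_2)=P(x_C,y_1)P(x'_C,y_2)$ and $p'(y_1,y_2)=p(y_2,y_1)$. Then $\nu=\sqrt{pp'}/b$ is a probability distribution. Under $\nu$, the variable $\log(p/p')$ is bounded, and it has mean zero by symmetry. Let $\Sigma_r$ be a sum of $r$ independent copies of it. By Jensen's inequality,
$$\sum_y\min\{P(u,y),P(u',y)\}=b^r\,\mathbb E\,2^{-|\Sigma_r|/2}\ge b^r2^{-O(\sqrt r)}.$$
Since $a<b$, (8) holds for large $r$. Fix such an $r$.

**Step 2: exchange the indicators inside $C$ without leakage.** This step uses the secure omniscience idea of [12]. By Lemma 6, we can choose $M$ with $M\,\mathbf I(X_C)>(k+M)\gamma$. On a block of $k+M$ letters, let $W_j$, for $j\in C$, consist of $U_j$ and the last $M$ letters of terminal $j$. For every tight $A$ disjoint from $C$, Lemma 6 gives
$$\mathbf I(W_C)\ge M\,\mathbf I(X_C)>(k+M)\gamma\ge I(W_C;X_A^{k+M}).$$
By (1), an optimal omniscience rate vector for $W_C$ therefore satisfies
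$$R(B)\le H(W_B)-\mathbf I(W_C)<H(W_B|X_A^{k+M})\qquad(\emptyset\ne B\subseteq C).$$

Increase these rates slightly, and let the terminals of $C$ publish random bin indices of $W_j^N$. Apply Slepian–Wolf coding and the independence of random bins. For some fixed binnings, the resulting transcript $G$ has two properties:

- Every terminal in $C$ recovers $W_C^N$ with probability tending to 1.
- $I(G;X_A^{(k+M)N})=o(N)$ for every tight $A$ disjoint from $C$.

**Step 3: reduce the source.** Append $s(k+M)N$ fresh padding letters, so that the total length is $n=(1+s)(k+M)N$. Choose the constant $s$ so large that
$$s\,\frac{\tau_{\mathcal P}(X)}{|\mathcal P|-1}\ge(1+s)\gamma\quad\text{for every non-optimal }\mathcal P.\tag{9}$$

For $j=i$ and for $j\notin C$, let $Y_j=X_j^n$. For $j\in C\setminus i$, let $Y_j$ consist of:

- its padding letters and $W_j^N$;
- $T_j^N$, computed using its estimate of $U_C^N$;
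- a Slepian–Wolf index for $(X_j^k)^N$, of length $NH(X_j^k|X_i^k,T)+o(N)$, designed for a decoder knowing $(X_i^k,T)^N$.

Then $Y_C$ determines $X_C^n$ with probability tending to 1. By Fano's inequality, $H(Y_A|G)=H(X_A^n|G)-o(N)$ for every union of cells $A$.

Consider an optimal $\mathcal P$. Since $G$ is a function of $X_C^n$, conditioning on it lowers both $H(X^n)$ and the entropy of the block containing $C$ by exactly $H(G)$. By Step 2, it lowers the entropy of each other block by $o(N)$. So $\tau_{\mathcal P}(Y|G)=n\tau_{\mathcal P}(X)+o(N)$.

For a non-optimal $\mathcal P$, the padding alone gives $\tau_{\mathcal P}(Y|G)\ge(|\mathcal P|-1)n\gamma$, by (9). Hence
$$\mathbf I(Y|G)=n\gamma+o(N).$$

With probability tending to 1, $(G,Y_{V\setminus i})$ is determined by the letters outside the $N$ blocks of length $k$, the sequence $(T,X^k_{V\setminus C})^N$, and the Slepian–Wolf indices. By (8),
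$$H(G,Y_{V\setminus i})\le nH(X)-Ng+o(N).$$
Apply Lemma 7 and let $N\to\infty$. This gives
$$R_{\rm SK}\le R_{\rm CO}-\frac{g}{(1+s)(k+M)}<R_{\rm CO}.\qquad∎$$

## 6. Proof of Theorem 3, and examples

**(a)** In a Type S source every pair has $|D|=1$, so every pair is both coherent and shielded. A pair exists exactly when some $X_i$ is not a function of $X_{V\setminus i}$. Apply Theorem 2.

**(c)** We show that every coherent pair is shielded. For singleton cells this is vacuous.

If $X_C$ is uniform on its support, coherence with $A=C$ forces $P_C(x^S)P_C(x^{D\setminus S})=0$. The right side of the shielding inequality is positive, because $x$ and $x'$ agree outside $C$.

If $X_C$ determines $X$, that right side equals $P_C(x)P_C(x')$, so shielding is coherence with $A=C$.

**(b)** By (a), it remains to show that the source is not maximal when $\mathcal P^*=\{C,\{3\}\}$ with $C=\{1,2\}$. By Theorem 1, we may assume that $X_3$ is a function of $X_C$. Then $H(X_3)=\gamma<I(X_1;X_2)$ by Lemma 6.

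Let $X'$ be a conditionally independent copy of $X$ given $X_3$. Since cross-entropy is at least entropy,
$$\begin{aligned}\mathbb E\log\frac{P_C(X_1,X_2)P_C(X_1',X_2')}{P_C(X_1,X_2')P_C(X_1',X_2)}&\ge2\big[H(X_1,X_2')-H(X_1,X_2)\big]\\&\ge2\big[I(X_1;X_2)-H(X_3)\big]>0.\end{aligned}$$
So some outcome has ratio greater than 1. That outcome differs in both coordinates of $C$ and is a shielded pair.

**(d)** Suppose a coherent pair has difference set $D$. Then $N_D\ne0$. If some $S$ split $D$, both $x^S_C$ and $x_C^{D\setminus S}$ would lie in the support of the uniform law $P_C$, contradicting coherence.

Conversely, suppose $N_D\ne0$ and $D$ cannot be split. Take $x=0$, and let the letters of $x'$ form a basis of $N_D$. The difference set is all of $D$, since a terminal on which $N_D$ vanishes would split $D$. Every proper hybrid has $P_C$-probability zero, so the pair is shielded. Theorem 2 now gives the criterion.

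To test it, start from each cell $D=C$. If $N_D=0$, stop that branch. Otherwise, find a splitting set $S$ and recurse on $S$ and $D\setminus S$. If there is none, reject.

This misses nothing. An unsplittable $D'\subseteq D$ must lie in $S$ or in $D\setminus S$, since otherwise $S\cap D'$ would split it. There are at most $2m$ calls. In characteristic 2, the splitting condition is $\mathbb F_2$-linear in the indicator vector of $S$, so each call is Gaussian elimination. ∎

**A maximal source that violates (2).** Let $a,b\in\mathbb F_2$, $e\in\mathbb F_2^2$ and $c\in\mathbb F_2^3$ be independent and uniform. Put
$$X_1=(a,e),\quad X_2=(b,e),\quad X_3=c,\quad X_4=(a+b,e)+c.$$
Single terminals have entropy 3, the set $\{1,2\}$ has entropy 4, the other two-element sets have entropy 6, and all larger sets have entropy 7. Hence $\mathcal P^*=\{\{1,2\},\{3\},\{4\}\}$ and $\gamma=3/2$.

Every $N_{\{i\}}$ is zero, and $\{1\}$ splits $\{1,2\}$. So $R_{\rm SK}=R_{\rm CO}=11/2$, although $H(X_1,X_2|X_3,X_4)=1$.

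**Exact values below $R_{\rm CO}$.** Suppose $X$ is Type S and every $X_j$ with $j\ne i$ is a function of $X_{V\setminus j}$. Lemma 8 gives $H(\mathbf X_j|L)=o(n)$ for these $j$. Then (4) and Theorem 1 give
$$R_{\rm SK}=H(X_{V\setminus i})-\gamma.$$

For example, take independent uniform bits $a_0,a_1,\sigma$, and let $X_1=(\sigma,a_0\oplus a_1)$, $X_2=(a_0,a_1)$, $X_3=a_\sigma$. Then $\gamma=1$, $R_{\rm CO}=2$ and $R_{\rm SK}=3/2$.

I recall this source being described as maximal in [4, Section VII], but have not rechecked that passage. The rate $3/2$ can be verified directly. Terminal 2 sends a rate-1 hash, from which terminal 1 decodes $X_2$. Terminal 1 then sends a rate-$\frac12$ hash of $(X_2,X_3)$. Since $H(X_3|X_2)=\frac12$ and $H(X_2|X_3)=\frac32$, everyone learns $(X_2,X_3)$. Its entropy is $\frac52$, which leaves a key of rate 1.

## 7. Linear discussion is not optimal: Theorem 4

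Logarithms in this section have base 3. The source has entropy 4. Its minimal dependent sets are $C=\{1,2,3\}$ and the sets $\{i,j,4,5,6\}$ with $i<j\le3$. So $\tau_{\mathcal P}=1$ if some block contains one of these sets, and $\tau_{\mathcal P}=2$ otherwise. It follows that
$$\mathcal P^*=\{C,\{4\},\{5\},\{6\}\},\qquad\gamma=1/3,\qquad R_{\rm CO}=11/3.$$

Take $x=0$ and $x'=(1,1,2,0,0,0)$. No proper hybrid satisfies $x_1+x_2=x_3$. So the pair is shielded, and $R_{\rm SK}<11/3$.

**Linear protocols.** In a linear protocol, each message is an $\mathbb F_3$-linear function of the speaker's observations and the earlier messages. The key maps may be arbitrary. By subtracting earlier messages, we may assume that each message is a linear function of the speaker's observations alone.

We first make the key linear. Two linear functions $Y,Y'$ of a uniform vector are independent given their common linear part $J$. Hence $H(K|J)\le H(K|Y)+H(K|Y')$. Iterating, the common linear part $J$ of all six variables $(\mathbf X_i,F)$ satisfies $H(K|J)=o(n)$. This $J$ is equivalent to $(F,K')$ for a linear function $K'$ of $\mathbf X_1$. Replacing $K$ by $K'$ preserves (3).

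Let $\Lambda$ be the linear map of $(a^n,b^n)$ formed by $K$ and the messages of terminals 1, 2 and 3. Put $B=\{v:(v,v)\in\ker\Lambda\}$. Since $X_{V\setminus C}$ is equivalent to $(c,d,a-b)$, we have $h(C)=\dim B$. The chain rule gives $I(\mathbf X_C;L)\le H(\Lambda)+\ell_C$. By Lemma 8,
$$\dim\ker\Lambda=2n-H(\Lambda)\le H(\mathbf X_C|L)+o(n)\le\dim B+o(n).$$

Now let $v,w\in B$. The forms of terminal 1 vanish on $v$, and those of terminal 2 vanish on $w$. The forms of terminal 3 vanish on $2v$ and $2w$, hence on $v+w$. So $B\times B\subseteq\ker\Lambda$, which forces $h(C)=\dim B=o(n)$.

Also $h(\{j\})=0$ for $j=4,5,6$. By (5), the discussion rate is at least $11/3$.

**Compressed schemes.** In these schemes, terminal $i$ replaces $X_i$ by $Y_i=\phi_i(X_i,Q)$, where $Q$ is an independent public time-sharing variable. The terminals then communicate for omniscience of $Y$.

Local processing cannot increase $\tau_{\mathcal P^*}$. So achieving capacity requires $\tau_{\mathcal P^*}(Y)=1$ for almost every value of $Q$. Fix such a value. Data processing gives
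$$\tau_{\mathcal P^*}(Y)\le I(Y_C;a-b),\qquad \tau_{\mathcal P^*}(Y)\le H(Y_j)\quad(j=4,5,6).$$
So $Y_C$ determines $a-b$, and $\phi_4,\phi_5,\phi_6$ are injective.

If $Y_C$ did not determine $(a,b)$, it would agree on some points $(a,b)$ and $(a+1,b+1)$. Then $\phi_2(b)=\phi_2(b+1)$ and $\phi_3(a+b)=\phi_3(a+b+2)$. So $Y_C$ would also agree on $(a+2,b)$ and $(a+2,b+1)$. These points have different values of $a-b$, a contradiction.

Thus $Y$ determines $X$, and the discussion rate is $4-1/3=11/3$. ∎

## 8. Index coding and undecidability: Theorem 5

An index coding instance consists of independent uniform bits $W=(W_1,\dots,W_p)$ and receivers $j=1,\dots,k$. Receiver $j$ knows $W_{S_j}$ and wants $W_{d_j}$. The broadcast rate $\beta$ is the infimum of the rates of block codes with vanishing error. Below, bold letters denote blocks of length $n$.

**Lemma 9.** Suppose that, along a sequence $n\to\infty$, variables $\Lambda$ satisfy $H(\mathbf W_{d_j}|\mathbf W_{S_j},\Lambda)=o(n)$ for all $j$. Then $n\beta\le I(\mathbf W;\Lambda)+o(n)$.

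*Proof.* Apply strong functional representation and fix a suitable value of $\omega$. This gives a function $\Lambda'$ of $\mathbf W$ with
$$H(\Lambda')+\sum_jH(\mathbf W_{d_j}|\mathbf W_{S_j},\Lambda')\le I(\mathbf W;\Lambda)+o(n).$$
Over many blocks, send a compressed description of $\Lambda'$ and one Slepian–Wolf index per receiver. ∎

**The source.** Take further independent uniform bits $Z_0,\dots,Z_k$, and put $E_j=W_{d_j}\oplus Z_j$.

- Terminal $0$ observes $(Z_0,W)$.
- Terminal $j$, for $1\le j\le k$, observes $(Z_0,W_{S_j},E_j)$.
- Terminal $j'$, for $0\le j\le k$, observes $Z_j$.

**Upper bound.** Terminal 0 broadcasts an index code for $\mathbf W$. Each terminal $j\in\{1,\dots,k\}$ decodes $\mathbf W_{d_j}$, obtains $\mathbf Z_j$, and sends $\mathbf Z_0\oplus\mathbf Z_j$. Everyone learns $\mathbf Z_0$, which is independent of the transcript. Since terminal $0'$ observes only one bit, $\gamma=1$ and $R_{\rm SK}\le k+\beta$.

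**Lower bound.** Each partition $\{\{j'\},V\setminus j'\}$ is optimal, and $X_{V\setminus j'}$ determines $X$. So Lemma 8 gives
$$H(\mathbf Z_j|L)=o(n),\qquad\sum_{t:\,s(t)=j'}I(\mathbf X;F_t|F^{t-1})=o(n)\qquad(0\le j\le k).\tag{10}$$
Put $\Lambda=(L,\mathbf Z_0)$. Expanding in the order $\mathbf Z_0$, $\mathbf W$, $(\mathbf Z_1,\dots,\mathbf Z_k)$ gives
$$I(\mathbf X;L)=(k+1)n+I(\mathbf W;\Lambda)-o(n).$$
By (4), $H(F)\ge kn+I(\mathbf W;\Lambda)-o(n)$. It remains to verify the hypothesis of Lemma 9.

Fix $j\ge1$. Put $\Gamma=(\mathbf Z_0,\mathbf W_{S_j})$ and $\Theta=(\mathbf W,(\mathbf Z_l)_{l\ne j})$. The quantity $I(\mathbf E_j;\Theta|\Gamma,F^t)$ is zero at $t=0$, and it changes as follows.

- A message from terminal $j$ is generated from $(\mathbf E_j,\Gamma)$ and the past, so it cannot increase the quantity.
- A message from any terminal other than $j$ and $j'$ is generated from $\Theta$ and the past, so it cannot increase it either.
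- A message from $j'$ increases it by at most $I(\mathbf X;F_t|F^{t-1})$.
- Conditioning on $K$ at the end increases it by at most $H(K|\Theta,F)=o(n)$.

By (10), $I(\mathbf E_j;\Theta|\Gamma,L)=o(n)$. Therefore
$$H(\mathbf W_{d_j}|\Gamma,L)\le I(\mathbf E_j;\Theta|\Gamma,L)+H(\mathbf Z_j|L)=o(n).$$
Lemma 9 now gives $R_{\rm SK}=k+\beta$.

**Undecidability.** A matroid is *almost entropic* if its rank function is a limit of entropy functions. Such limits form a closed convex cone. Yashfe [15] proved that no algorithm decides whether a finite matroid is almost entropic.

We pass from matroids to index coding in the manner of [16]. Given a rank function $\rho$ on $E=\{1,\dots,p\}$, create a receiver $(d,S)$ whenever $d\notin S$ and $\rho(S\cup d)=\rho(S)$. We claim that $\beta\ge p-\rho(E)$, with equality if and only if $\rho$ is almost entropic.

Take codes $\Lambda$ with rates tending to $\beta$, and let $g$ be a subsequential limit of the functions $S\mapsto H(\mathbf W_S|\Lambda)/n$. Then $g$ is almost entropic, $g(\{i\})\le1$, and $g(E)\ge p-\beta$. Also $g(S\cup d)=g(S)$ for every receiver. Choosing a basis of $S$ and extending it to a basis of $E$ gives
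$$g(S)\le\rho(S),\qquad g(E)\le g(S)+\rho(E)-\rho(S).$$
So $\beta\ge p-\rho(E)$, and equality forces $g=\rho$.

Conversely, let $\rho$ be almost entropic. Take i.i.d. copies of approximating random variables and compress each coordinate. Along a sequence of $n$, this gives variables $\xi_i\in\mathbb F_2^n$ with $H(\xi_S)=n\rho(S)+o(n)$ for all $S$. Take $\xi$ independent of $\mathbf W$ and put $\Lambda=\mathbf W\oplus\xi$. Then $H(\mathbf W_S|\Lambda)=H(\xi_S)$ for all $S$. Lemma 9 gives $\beta\le p-\rho(E)$.

Hence the source has $R_{\rm SK}=k+p-\rho(E)$ exactly when the matroid is almost entropic. ∎

## 9. What remains open

Theorem 2 does not decide sources that have a coherent pair but no shielded pair. By Theorem 3, an unresolved source must have at least four terminals and be neither Type S nor linear. Theorem 4 does not address nonlinear compression of long blocks followed by omniscience.
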